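# Jacobian rings of subvarieties of toric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the description of Hodge components by a Jacobian ring from ample complete intersections in toric varieties to zero loci of ample vector bundles, to ample complete intersections in any projective manifold, and to subvarieties that are not complete intersections.

This paper concerns quasi-smooth subvarieties $X$ of a complete simplicial toric variety $\mathbf P$. The aim is to read the Hodge components of $X$ from a graded ring when $X$ need not be a complete intersection in $\mathbf P$. For hypersurfaces this goes back to [Gr], [B], [BC], and for projective complete intersections to [Te], [Ko]. Mavlyutov [M1, Theorem 3.6] treated quasi-smooth intersections of ample hypersurfaces $f_1=\dots=f_s=0$ in $\mathbf P$. Their variable cohomology is given by the Jacobian ring of $\sum y_jf_j$, up to an explicit term in one degree. Nondegenerate semiample hypersurfaces are treated in [M2].

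For other ambient varieties, and for sections of vector bundles, the descriptions known to us require high degree, vanishing hypotheses or a special ambient variety [Gn], [Fl], [HLYY], [FM], [HY]. Primitive cohomology has also been located in the Hochschild cohomology of the cone over a subcanonical variety [DFF] and, without its Hodge decomposition, in local cohomology [HP].

We replace the polynomial ring by the sections of the symmetric powers of a normal bundle, and prove the following.

- Mavlyutov's theorem holds for positive-dimensional zero loci of arbitrary ample vector bundles on $\mathbf P$. It also holds for ample complete intersections in an arbitrary projective manifold, with no condition on the degrees (Theorem 4.2).
- The Jacobian module gives the primitive cohomology of every quasi-smooth subvariety of a weighted projective space, hence of every projective manifold (Theorem 4.4).
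- A modified module works for every nondegenerate subvariety of any $\mathbf P$, with no positivity assumption (Theorem 5.4).

The statement for the unmodified module with no hypothesis on $X$ or $\mathbf P$ is false (Example 4.6).

Section 1 defines the Jacobian ring and module of a subvariety. Section 2 proves the vanishing theorem that replaces Bott vanishing. Section 3 carries out the Cayley trick for a vector bundle. The main result is in Section 4, and Section 5 deals with nondegenerate subvarieties.

**1. Quasi-smooth subvarieties.** Let $\mathbf P$ have dimension $d$, torus $\mathbf T$ and invariant prime divisors $D_1,\dots,D_n$. The ring $S=\mathbf C[x_1,\dots,x_n]$ is graded by $A=A_{d-1}(\mathbf P)$, and $\mathbf P=U/G$ with $U\subset\mathbf A^n$ open and $G=\operatorname{Hom}(A,\mathbf C^*)$ [C]. Put $D_I=\sum_{i\in I}D_i$.

More generally, we consider complete varieties $B=\hat B/G$, where $\hat B$ is smooth of pure dimension and $G$ is a diagonalizable group acting properly. We treat $B$ as an orbifold. Thus a vector bundle on $B$ is an equivariant bundle on $\hat B$, and its cohomology is the invariant part of the cohomology on $\hat B$. A line bundle is ample, or nef, if some positive power descends to an ample, or nef, line bundle on the variety $B$. Let $\mathcal A_B$ be the tangent bundle of $\hat B$ and $\mathfrak g$ the Lie algebra of $G$. Then
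$$0\to\mathfrak g\otimes\mathcal O\to\mathcal A_B\to T_B\to0\tag{1}$$
is exact.

We write $\operatorname{Gr}^p$ for the graded pieces of a Hodge filtration. Two standard facts will be used for projective $B$.

**(H)** Poincaré duality and hard Lefschetz hold, and $H^q(B,\Omega_B^p)=H^{p,q}(B)$. If $Y$ is a divisor with $\hat Y$ smooth or with normal crossings, then $H^q(B,\Omega^p_B(\log Y))=\operatorname{Gr}^pH^{p+q}(B\setminus Y)$ [St].

**(N)** If $L$ is ample, then $H^q(B,\Omega_B^p\otimes L)=0$ for $p+q>\dim B$. See [MO], or apply the Akizuki–Nakano theorem on a finite flat cover by a projective manifold [KV] and take traces.

**Definition 1.1.** A closed subvariety $X\subset\mathbf P$ of pure dimension is *quasi-smooth* if its preimage $\hat X\subset U$ is smooth.

The vector fields $\partial/\partial x_i$ identify $\mathcal A_{\mathbf P}$ with $\mathcal V=\bigoplus\mathcal O(D_i)$. The normal bundle $N_X$ therefore fits into an exact sequence
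$$0\to\mathcal A_X\xrightarrow{(dx_1,\dots,dx_n)}\mathcal V|_X\xrightarrow{(\xi_1,\dots,\xi_n)}N_X\to0,\tag{2}$$
where $\xi_i\in H^0(X,N_X(-D_i))$ is the image of $\partial/\partial x_i$.

**Definition 1.2.** Put
$$M(X)=\bigoplus_{\gamma\in A,\ q\ge0}M(X)_{(\gamma,q)},\qquad M(X)_{(\gamma,q)}=H^0\bigl(X,\omega_X\otimes\operatorname{Sym}^qN_X\otimes\mathcal O(\gamma)\bigr).$$
This is a graded $S[\xi_1,\dots,\xi_n]$-module, with $\deg\xi_i=(-D_i,1)$. The *Jacobian module* of $X$ is
$$R(X)=M(X)/(\xi_1,\dots,\xi_n)M(X),$$
and $R(X)_q$ denotes its component of degree $(0,q)$. The same construction without $\omega_X$ gives the *Jacobian ring* of $X$.

**Remark 1.3.** If $\omega_X\cong\mathcal O_X(\gamma)$, the module is the ring with a shifted grading. If $X$ is a complete intersection $f_1=\dots=f_s=0$, then $\operatorname{Sym}N_X=\mathcal O_X[y_1,\dots,y_s]$ and $\xi_i=\partial F/\partial x_i$, where $F=\sum y_jf_j$.

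Regard a map of vector bundles $\phi:\mathcal A\to\mathcal W$ as a complex in degrees $-1,0$. Its symmetric power $\operatorname{Sym}^a(\phi)$ is the Koszul complex with $\Lambda^b\mathcal A\otimes\operatorname{Sym}^{a-b}\mathcal W$ in degree $-b$. It is zero for $a<0$.

**Lemma 1.4.** (a) *A quasi-isomorphism of two-term complexes of bundles induces quasi-isomorphisms of their symmetric powers.*

(b) *For $a\ge0$, multiplication by $\mathcal W$ gives an exact sequence of complexes*
$$0\to\Lambda^a\mathcal W\otimes\operatorname{Sym}^0(\phi)\to\dots\to\mathcal W\otimes\operatorname{Sym}^{a-1}(\phi)\to\operatorname{Sym}^a(\phi)\to\Lambda^a\mathcal A[a]\to0.\tag{3}$$

*Proof.* Tensor powers preserve such quasi-isomorphisms, and $\operatorname{Sym}^a$ is a functorial direct summand of the $a$-th tensor power. This gives (a). In degree $-b$ with $b<a$, the sequence (3) is $\Lambda^b\mathcal A$ tensored with the exact Koszul complex $\Lambda^\bullet\mathcal W\otimes\operatorname{Sym}^{a-b-\bullet}\mathcal W$. In degree $-a$ it is the identity of $\Lambda^a\mathcal A$. ∎

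Let $\phi$ be the first map in (2), and let $e=\dim X$. Then $\operatorname{Sym}^q(\phi)$ resolves $\operatorname{Sym}^qN_X$, so (3) and (1) define the *residue map*
$$\rho:R(X)_q\to H^q(X,\omega_X\otimes\Lambda^q\mathcal A_X)\to H^q(X,\omega_X\otimes\Lambda^qT_X)=H^{e-q,q}(X).$$

**Remark 1.5.** The maps from $\bigoplus\operatorname{Sym}^a(\phi)$ to $\operatorname{Sym}N_X$ and to $\bigoplus\Lambda^aT_X[a]$ are maps of differential graded algebras. Hence, up to the usual signs, they give a ring homomorphism $\bigoplus H^0(\operatorname{Sym}^aN_X)\to\bigoplus H^a(\Lambda^aT_X)$ over which $\rho$ is linear. For $a=1$ this is the Kodaira–Spencer map.

**2. A vanishing theorem.** Let $B=\hat B/G$ be projective, and let $x_1,\dots,x_n$ be semi-invariant functions on $\hat B$. They are sections of line bundles $\mathcal L_1,\dots,\mathcal L_n$ on $B$. Put $\mathcal L_I=\bigotimes_{i\in I}\mathcal L_i$ and
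$$\phi=(dx_1,\dots,dx_n):\mathcal A_B\to\textstyle\bigoplus\mathcal L_i.$$

**Definition 2.1.** The functions $x_i$ are *admissible* if there is a set of indices $I_0$ such that

- $\mathcal L_i$ is nef for $i\notin I_0$;
- at each point of $\hat B$, those $x_i$ with $i\in I_0$ that vanish there have linearly independent differentials.

A projective quasi-smooth subvariety $Z\subset\mathbf P$ is *admissible* if the coordinates $x_i$ are admissible on $\hat Z$.

If $\mathbf P$ is projective, then $\mathbf P$ itself is admissible, with $I_0=\{1,\dots,n\}$. Every quasi-smooth subvariety of a product of weighted projective spaces is admissible, with $I_0=\emptyset$. For manifolds, the condition restricts only the choice of embedding.

**Lemma 2.2.** *Let $f_1,\dots,f_s$ be sections of ample line bundles $L_1,\dots,L_s$ on a projective manifold $Z$ of positive dimension. Then $Z$ has an admissible embedding in a smooth projective toric variety such that the $f_j$ are restrictions of homogeneous polynomials.*

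*Proof.* Choose a very ample $H$ such that every $H\otimes L_j$ is generated by sections. Take variables $u$ of degree $h$, indexed by a basis of $H^0(H)$. For each $j$, take variables $v_j$ of degree $h+\alpha_j$, indexed by a basis of $H^0(H\otimes L_j)$, and one variable $t_j$ of degree $\alpha_j$.

These are the coordinates of a fibre product $\mathbf P$ of $s$ projective bundles over a projective space. The $u$ are coordinates on the base, and $(v_j,t_j)$ are coordinates on the $j$-th fibre. The chosen bases and $t_j=f_j$ define a map $Z\to\mathbf P$. It is an embedding because its projection to the base is one. Every $\mathcal O(D_i)$ restricts to one of the ample bundles $H$, $H\otimes L_j$, $L_j$. ∎

Call a bounded complex $K$ on $B$ *connective* if $\mathbb H^i(B,K)=0$ for $i>0$.

**Lemma 2.3.** *Let $0\to K_l\to\dots\to K_1\to K_0\to Q\to0$ be an exact sequence of complexes with $K_1,\dots,K_l$ connective. Then*
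$$\mathbb H^0(K_1)\to\mathbb H^0(K_0)\to\mathbb H^0(Q)\to0$$
*is exact. If $Q$ is connective, so is $K_0$.*

*Proof.* Let $K'_j$ be the image of $K_j\to K_{j-1}$. By descending induction, the sequences $0\to K'_{j+1}\to K_j\to K'_j\to0$ show that $K'_j$ is connective and that $\mathbb H^0(K_j)\to\mathbb H^0(K'_j)$ is onto. Now use $0\to K'_1\to K_0\to Q\to0$. ∎

**Proposition 2.4.** *Suppose that the $x_i$ are admissible. Then*
$$\omega_B\otimes L\otimes\mathcal L_I\otimes\operatorname{Sym}^a(\phi)$$
*is connective for every ample $L$, every $I\subset\{1,\dots,n\}$ and every $a\ge0$.*

*Proof.* We use induction on $(\dim B,a,|I|)$ in lexicographic order, for all $L$ at once. There is nothing to prove when $B$ is empty.

Suppose $I=\emptyset$. By (1), the bundle $\omega_B\otimes\Lambda^a\mathcal A_B$ has a filtration whose quotients are sums of copies of $\Omega_B^{\dim B-b}$ with $b\le a$. So $\omega_B\otimes L\otimes\Lambda^a\mathcal A_B[a]$ is connective by (N). Tensor (3) with $\omega_B\otimes L$. The terms to the left of $\operatorname{Sym}^a(\phi)$ are connective by induction on $a$, and Lemma 2.3 applies.

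Now let $i\in I$ and $I'=I\setminus\{i\}$. If $i\notin I_0$, replace $(L,I)$ by $(L\otimes\mathcal L_i,I')$.

If $i\in I_0$, then $B_i=\{x_i=0\}$ is empty or a smooth orbifold divisor, and the remaining functions are admissible on it. Let $\phi_i$ be the map they define. The map $dx_i:\mathcal A_B|_{B_i}\to\mathcal L_i|_{B_i}$ is onto with kernel $\mathcal A_{B_i}$, so $\phi_i$ is quasi-isomorphic to $\phi|_{B_i}$. Tensor
$$0\to\omega_B\to\omega_B\otimes\mathcal L_i\to\omega_{B_i}\to0$$
with $L\otimes\mathcal L_{I'}\otimes\operatorname{Sym}^a(\phi)$. The first term is connective by induction on $|I|$. The last is connective by Lemma 1.4(a) and induction on the dimension. Hence the middle term is connective. ∎

**Corollary 2.5.** *If $Z\subset\mathbf P$ is admissible and $L$ is ample on $Z$, then*
$$H^i\bigl(Z,\omega_Z\otimes\operatorname{Sym}^aN_Z\otimes L(D_I)\bigr)=0$$
*for all $i>0$, all $a\ge0$ and all $I$.*

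**Remark 2.6.** For $Z=\mathbf P$ this is Mustaţă's vanishing theorem [Mu]. For smooth $Z\subset\mathbb P^d$ and $L=\mathcal O(k)$, it is dual to the vanishing behind Kodaira's theorem for thickenings [BBLSZ]. A similar induction on $a$ is used for Hodge ideals in [MP] and [Du].

**3. The Cayley trick for a vector bundle.** Let $Z\subset\mathbf P$ be admissible of dimension $m$, and let $E$ be an ample vector bundle on $Z$ of rank $s$, with $1\le s\le m$. Let $f$ be a section of $E$ that is transversal to the zero section over $\hat Z$. Its zero locus $X$ is quasi-smooth of dimension $e=m-s$.

Let $\hat B$ be the complement of the zero section in the total space of $E^*$ over $\hat Z$. Its quotient by $G\times\mathbf C^*$ is the projective bundle $g:B=\mathbb P(E)\to Z$, of dimension $m+s-1$. The bundle $\mathcal O(1)$ is ample, and
$$\omega_B=g^*(\omega_Z\otimes\det E)(-s).$$
The $G$-invariant function $F(z,y)=\langle y,f(z)\rangle$ on $\hat B$ is a section of $\mathcal O(1)$. Let $Y$ be its divisor. Transversality of $f$ means that $dF$ vanishes nowhere on $\hat B$.

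The map $B\setminus Y\to Z\setminus X$ is an orbifold bundle of affine spaces, so it induces isomorphisms of mixed Hodge structures in cohomology. Since $B\setminus Y$ is affine,
$$H^k(Z\setminus X)=H^k(B\setminus Y)=0\quad\text{for }k>m+s-1.\tag{4}$$

**Definition 3.1.** The *variable cohomology* $H^e_{var}(X)$ is the cokernel of $i^*:H^e(Z)\to H^e(X)$.

The next statement extends [M1, Proposition 3.2]. It follows from the arguments of Sommese [So] and Bloch–Gieseker [BG], which we recall.

**Proposition 3.2.** *There is an exact sequence of mixed Hodge structures*
$$0\to H^{e-1}(Z)(-s)\xrightarrow{c_s(E)}H^{m+s-1}(Z)\to H^{m+s-1}(Z\setminus X)\to H^e_{var}(X)(-s)\to0.$$

*Proof.* By (4) and duality, $H^k_c(Z\setminus X)=0$ for $k\le e$. So $i^*$ is bijective in degree $e-1$.

Suppose $\eta\in H^k(Z)$, with $k\le e$ and $c_s(E)\eta=0$. Put $\zeta=c_1(\mathcal O(1))$ and
$$\eta'=\eta\sum_{j<s}(-1)^jc_j(E)\zeta^{s-1-j}\in H^{k+2s-2}(B).$$
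Then $\zeta\eta'=\pm c_s(E)\eta=0$, and $k+2s-2<\dim B$. Hard Lefschetz gives $\eta'=0$, hence $\eta=0$.

Thus $i_!i^*=c_s(E)$ is injective in degrees $\le e$. By Poincaré duality it is bijective in degree $e$. Therefore $H^e(X)=i^*H^e(Z)\oplus\ker i_!$, and the assertion follows from the Gysin sequence of $X\subset Z$. ∎

Let $\mathcal A'$ be the kernel of the surjection $dF:\mathcal A_B\to\mathcal O(1)$. Consider the maps
$$\psi=(dx_i):\mathcal A'\to\mathcal V,\qquad\tilde\psi=(dx_i,dF):\mathcal A_B\to\mathcal V\oplus\mathcal O(1).$$
The inclusion $\psi\subset\tilde\psi$ is a quasi-isomorphism. Put
$$\mathcal C_q=\omega_B(Y)\otimes\operatorname{Sym}^{q+s-1}(\psi).$$

**Proposition 3.3.** *For $q\ge0$, multiplication by $\mathcal V$ gives an exact sequence*
$$\bigoplus_i\mathbb H^0(B,\mathcal C_{q-1}(D_i))\to\mathbb H^0(B,\mathcal C_q)\to\operatorname{Gr}^{m-q}H^{m+s-1}(Z\setminus X)\to0.$$

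*Proof.* The functions $x_1,\dots,x_n,F$ are admissible on $\hat B$, because $\hat B\to\hat Z$ is smooth and $\mathcal O(1)$ is nef. Apply Proposition 2.4 to $\tilde\psi$ with $L=\mathcal O(Y)$. It shows that every complex $\mathcal C_k(D_I)$ is connective.

Put $a=q+s-1$. By Lemma 2.3 and the sequence (3) for $\psi$, the cokernel of the first map is $H^a(B,\omega_B(Y)\otimes\Lambda^a\mathcal A')$.

The vector fields on $\hat B$ tangent to $\hat Y$ form the direct sum of $\mathcal A'$ and the line bundle spanned by the Euler field of $\mathbf C^*$. Since $F$ is $G$-invariant, we obtain an exact sequence
$$0\to\mathfrak g\otimes\mathcal O\to\mathcal A'\to T_B(-\log Y)\to0.$$
Hence $\omega_B(Y)\otimes\Lambda^a\mathcal A'$ maps onto $\Omega_B^{\dim B-a}(\log Y)$. The kernel is filtered by sums of copies of $\Omega_B^{\dim B-b}(\log Y)$ with $b<a$. By (H) and (4), this kernel has no cohomology in degrees $\ge a$. As $\dim B-a=m-q$, the cokernel is
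$$H^a(B,\Omega_B^{m-q}(\log Y))=\operatorname{Gr}^{m-q}H^{m+s-1}(B\setminus Y).\qquad\blacksquare$$

**4. Cohomology of quasi-smooth subvarieties.** For complete intersections in $Z$, the role of the polynomial ring is played by a module that does not depend on the equations.

**Definition 4.1.** Let $f_j\in S_{\alpha_j}$ for $j=1,\dots,s$. Put $F=\sum y_jf_j$, with $\deg y_j=(-\alpha_j,1)$. Define
$$R_Z(F)=M(Z)[y_1,\dots,y_s]\Big/\Bigl(\xi_1-\frac{\partial F}{\partial x_1},\dots,\xi_n-\frac{\partial F}{\partial x_n},\ f_1,\dots,f_s\Bigr),$$
where the $\xi_i$ are those of $Z$. When $s=1$, the generator $f_1$ is replaced by $y_1f_1$.

Here is the main theorem.

**Theorem 4.2.** *Let $Z\subset\mathbf P$ be an admissible subvariety of dimension $m$. Let $X\subset Z$ be the zero locus of a transversal section of an ample vector bundle $E$ of rank $s$ on $Z$, with $1\le s\le m$, and put $e=m-s$. Assume one of the following.*

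(i) *$Z=\mathbf P$, the bundle $E$ is arbitrary, and $e>0$. In this case put $R_q=R(X)_q$.*

(ii) *$Z$ is arbitrary, $E=\bigoplus\mathcal O_Z(\alpha_j)$, and the section is given by polynomials $f_j\in S_{\alpha_j}$. In this case put $R_q=R_Z(F)_{(\alpha,q)}$, where $\alpha=\sum\alpha_j$.*

*Then for every $q\ge0$ there are a canonical isomorphism*
$$R_q\cong\operatorname{Gr}^{m-q}H^{m+s-1}(Z\setminus X)$$
*and an exact sequence*
$$0\to H^{e-q,q-1}(Z)\xrightarrow{c_s(E)}H^{m-q,q+s-1}(Z)\to R_q\to H^{e-q,q}_{var}(X)\to0.$$
*In particular, if $H^{a,b}(Z)=0$ for $a\ne b$, as for toric varieties and flag varieties, then $R_q\cong H^{e-q,q}_{var}(X)$ whenever $2q\ne e+1$.*

*Proof.* The exact sequence follows from the isomorphism and Proposition 3.2. It therefore suffices to identify $R_q$ with the cokernel in Proposition 3.3.

The relative tangent bundle of $\hat B\to\hat Z$ is $g^*E^*(1)$. On it, $dF$ is contraction with $f$. Call this map $\kappa:g^*E^*(1)\to\mathcal O(1)$. For $k>-s$, the complex $\omega_B(Y)\otimes\operatorname{Sym}^{k+s-1}(\kappa)$ has in degree $-b$ the term
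$$g^*(\omega_Z\otimes\Lambda^{s-b}E)(k),\qquad 0\le b\le\min(s,k+s-1).$$
These terms have no higher direct images under $g$. For $k<0$ their direct images vanish too. For $k\ge0$ the direct image is the complex $\mathcal K_k$ with terms
$$\omega_Z\otimes\Lambda^{s-b}E\otimes\operatorname{Sym}^kE,\qquad 0\le b\le\min(s,k+s-1),\tag{5}$$
and with the Koszul differential of $f$.

*Case* (i). The map $(dx_i):\mathcal A_B\to\mathcal V$ is onto with kernel $g^*E^*(1)$. So $\kappa\subset\tilde\psi$ is a quasi-isomorphism. Consequently $Rg_*\mathcal C_k\cong\mathcal K_k$ for $k\ge0$, and $Rg_*\mathcal C_{-1}=0$.

Identify $N_X$ with $E|_X$ by $df$. For $k\ge1$, the complex $\mathcal K_k$ is the full Koszul resolution of $\omega_X\otimes\operatorname{Sym}^kN_X$. For $k=0$, only the term $\omega_{\mathbf P}$ in degree $-s$ is missing.

For $|I|\le1$ and $j<d$ we have $H^j(\mathbf P,\omega_{\mathbf P}(D_I))=0$. Indeed, by Serre duality this says that $\mathcal O_{\mathbf P}$ and $\mathcal O_{\mathbf P}(-D_i)$ have no higher cohomology, which holds because $\mathbf P$ and $D_i$ are complete toric varieties. Since $s<d$, the missing term does not affect $\mathbb H^0$. Thus
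$$\mathbb H^0(B,\mathcal C_k(D_I))\cong M(X)_{(D_I,k)}\qquad(|I|\le1,\ k\ge0).\tag{6}$$

It remains to identify the multiplication maps. On $B_X=g^{-1}(X)$, regard sections of $N_X$ as sections of $\mathcal O(1)$. There $dF=\sum\xi_i\,dx_i$. Hence the map
$$\mathcal V\oplus\mathcal O(1)\to\mathcal O(1)|_{B_X},\qquad(v,t)\mapsto t-\sum v_i\xi_i,$$
kills the image of $\tilde\psi$. It induces an algebra map $\bigoplus\operatorname{Sym}^a(\tilde\psi)\to\bigoplus\mathcal O(a)|_{B_X}$. On $\operatorname{Sym}^a(\kappa)$ this is restriction to $B_X$, so it induces (6). The $i$-th summand of $\mathcal V$ therefore acts as $-\xi_i$, and the cokernel is $R(X)_q$.

*Case* (ii). Now $\hat B=\hat Z\times(\mathbf A^s\setminus0)$, so $\mathcal A_B=g^*\mathcal A_Z\oplus g^*E^*(1)$. Map $\tilde\psi$ to the complex
$$(0,\kappa):g^*E^*(1)\to g^*N_Z\oplus\mathcal O(1)$$
by the projection in degree $-1$, and in degree $0$ by
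$$(v,t)\mapsto\Bigl(\sum v_i\xi_i,\ t-\sum v_i\frac{\partial F}{\partial x_i}\Bigr).\tag{7}$$
This is a surjective map of complexes. Its kernel is isomorphic to the identity map of $g^*\mathcal A_Z$, so it is a quasi-isomorphism. It follows that
$$Rg_*\mathcal C_k\cong\bigoplus_{l=0}^k\operatorname{Sym}^lN_Z\otimes\mathcal K_{k-l}.$$

Every term of (5) satisfies $(s-b)+k\ge1$. It is therefore a sum of bundles $\omega_Z\otimes L$ with $L$ ample. By Corollary 2.5, no term of $\operatorname{Sym}^lN_Z\otimes\mathcal K_{k-l}(D_I)$ has higher cohomology. So $\mathbb H^0(B,\mathcal C_k(D_I))$ is the cokernel of the last differential on global sections.

The sections in degree $0$ form $M(Z)[y]_{(\alpha+D_I,k)}$. The last differential is multiplication by the $f_j$, and it is present except when $s=1$ and $l=k$. The cokernel is thus the component of degree $(\alpha+D_I,k)$ of $M(Z)[y]/(f_1,\dots,f_s)$, or of $M(Z)[y_1]/(y_1f_1)$ if $s=1$.

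By (7), the $i$-th summand of $\mathcal V$ acts as $\xi_i-\partial F/\partial x_i$. The cokernel in Proposition 3.3 is therefore $R_Z(F)_{(\alpha,q)}$. ∎

**Remark 4.3.** Take $Z=\mathbf P$ in (ii). Then $N_Z=0$, and $M(Z)$ is $S$ with a shifted grading. With $\beta=\deg F$ and $\beta_0=\deg(x_1\cdots x_ny_1\cdots y_s)$, the space $R_q$ is the component of degree $(q+s)\beta-\beta_0$ of the ordinary Jacobian ring of $F$. The convention for $s=1$ makes no difference, because $H^0(\omega_{\mathbf P})=0$. Putting $q=d-p$ gives [M1, Theorem 3.6], including its exceptional sequence.

By Lemma 2.2, case (ii) applies to every smooth complete intersection of ample divisors in every projective manifold.

If $A$ has rank one, no assumption on the equations of $X$ is needed, and we recover all of its cohomology. Let $K_q(X)$ be the part of degree $(0,q)$ of the Koszul complex of $\xi_1,\dots,\xi_n$ on $M(X)$. Its term in homological degree $b$ is $\bigoplus_{|I|=b}M(X)_{(D_I,q-b)}$, and $H_0(K_q(X))=R(X)_q$.

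**Theorem 4.4.** *Suppose that $A$ has rank one, for instance that $\mathbf P$ is a weighted projective space. Let $X\subset\mathbf P$ be any quasi-smooth subvariety of dimension $e$. For every $q\ge0$, the residue map is an isomorphism*
$$\rho:R(X)_q\xrightarrow{\ \sim\ }H^{e-q,q}_{prim}(X).$$
*Moreover, for $b\ge1$,*
$$H_b(K_q(X))\cong H^{e-q+1,\,q-b}_{prim}(X).$$

*Proof.* From (2) we get the Koszul resolution
$$0\to\Lambda^q\mathcal A_X\to\Lambda^q\mathcal V\to\Lambda^{q-1}\mathcal V\otimes N_X\to\dots\to\operatorname{Sym}^qN_X\to0.$$
Resolutions of this kind are the basic tool of [Gn] and [Fl]. Tensor it with $\omega_X$.

All the $D_i$ are ample. So $X$ is admissible, and by Corollary 2.5 the bundle $\omega_X\otimes\Lambda^b\mathcal V\otimes\operatorname{Sym}^{q-b}N_X$ has no higher cohomology for $b\ge1$. The higher cohomology of the last term contributes only in total degrees $>q$. Hence
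$$H_b(K_q(X))\cong H^{q-b}(X,\omega_X\otimes\Lambda^q\mathcal A_X)\qquad(b\ge0).$$

Since $\dim\mathfrak g=1$, sequence (1) gives
$$0\to\Omega_X^{e-q+1}\to\omega_X\otimes\Lambda^q\mathcal A_X\to\Omega_X^{e-q}\to0.$$
The extension class of (1) is the Atiyah class, a nonzero multiple of an ample class $h$. The connecting maps are therefore multiplication by $h$, up to nonzero constants.

For $b=0$, use that $h:H^{e-1}(X)\to H^{e+1}(X)$ is onto. We obtain the kernel of $h$ on $H^{e-q,q}(X)$, which is $H^{e-q,q}_{prim}(X)$. For $b\ge1$, use that $h$ is injective on $H^{e-b}(X)$. We obtain
$$H^{e-q+1,q-b}(X)/hH^{e-q,q-b-1}(X)\cong H^{e-q+1,q-b}_{prim}(X).\qquad\blacksquare$$

**Corollary 4.5.** *Let $X\subset\mathbb P^d$ be a connected projective manifold of dimension $e$ with trivial canonical bundle. Then $\bigoplus_qR(X)_q$ is an Artinian Gorenstein ring with socle in degree $e$. Under $\rho$, multiplication into the socle corresponds to the cup product on $H^e_{prim}(X)$, up to nonzero constants.*

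*Proof.* Use Theorem 4.4 and Remark 1.5. For a volume form $\Omega$ and polyvectors $u,v$ of complementary degrees,
$$(u\lrcorner\Omega)\wedge(v\lrcorner\Omega)=\pm\bigl((u\wedge v)\lrcorner\Omega\bigr)\Omega.$$
This identifies the two pairings, and the cup product on primitive cohomology is perfect. ∎

**Example 4.6.** Let $x_1,\dots,x_5$ have degrees $(1,0),(1,0),(-1,1),(-1,1),(0,1)$. Let $\mathbf P$ be the $\mathbb P^2$-bundle over $\mathbb P^1$ with base coordinates $x_1,x_2$ and fibre coordinates $x_3,x_4,x_5$. The polynomial $f=x_1x_3+x_2x_4$ has degree $(0,1)$, which is big and base point free. It defines a smooth surface $X$.

On $\hat X$ we have $x_3=zx_2$ and $x_4=-zx_1$ for a regular function $z$ of degree $(-2,1)$. So $\hat X\cong(\mathbf A^2\setminus0)^2$, with ring of functions $\mathbf C[x_1,x_2,z,x_5]$. In this ring the partial derivatives of $f$ generate $(x_1,x_2)$. Since $\omega_X\otimes N_X^q$ has degree $(0,q-2)$,
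$$R(X)_q=\mathbf C\,x_5^{q-2}\ne0\qquad\text{for all }q\ge2.$$
But a surface has no Hodge components $H^{2-q,q}$ with $q>2$. Thus "ample" cannot be weakened to "big and base point free" in Theorem 4.2, and Theorem 4.4 fails in rank two.

**5. Cohomology of nondegenerate subvarieties.** Positivity can be dropped altogether when $X$ is transversal to the torus orbits. In this section $\mathbf P$ need not be projective. Put $D=\sum D_i$, $X^\circ=X\cap\mathbf T$ and $e=\dim X$, and let $\mathfrak t$ be the Lie algebra of $\mathbf T$.

**Definition 5.1.** A quasi-smooth $X\subset\mathbf P$ is *nondegenerate* if, at each point of $\hat X$, the coordinates that vanish there have linearly independent differentials on $\hat X$. Its *residue cohomology* is
$$H^e_{res}(X)=\operatorname{im}\bigl(H^e(X)\to H^e(X^\circ)\bigr)=W_eH^e(X^\circ).$$

For example, by Bertini's theorem every smooth subvariety of a product of projective spaces is nondegenerate in general coordinates.

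For nondegenerate $X$ there is an exact sequence
$$0\to T_X(-\log D)\xrightarrow{\vartheta}\mathfrak t\otimes\mathcal O_X\to N_X\to0.\tag{8}$$
Here $\vartheta$ is the restriction of the Maurer–Cartan form of $\mathbf T$. The image of $\mathfrak t$ in $H^0(N_X)$ is spanned by the $x_i\xi_i$, and $\omega_X(D)=\det N_X$.

**Definition 5.2.** Following the pattern of [BC], put
$$R_0(X)=M(X)/(x_1\xi_1,\dots,x_n\xi_n)M(X),$$
$$R_1(X)=M(X)\big/\bigl((x_1\xi_1,\dots,x_n\xi_n)M(X):x_1\cdots x_n\bigr).$$
Thus $R_1(X)_{(0,q)}$ is the image of the map $M(X)_{(0,q)}\to R_0(X)_{(D,q)}$ given by $x_1\cdots x_n$.

**Lemma 5.3.** *Let $X$ be nondegenerate, and let $\mu:\mathbf P'\to\mathbf P$ be a toric resolution with $\mathbf P'$ projective. Then $X'=\mu^{-1}(X)$ is smooth and nondegenerate. The spaces $R_0(X)_{(D,q)}$, $R_1(X)_{(0,q)}$ and $H^e_{res}(X)$ agree with the corresponding spaces for $X'$.*

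*Proof.* By (8), the stabilizers act trivially on the fibres of $N_X$. So $N_X$ descends to the variety $X$, and $X$ is locally cut out by $d-e$ functions on the variety $\mathbf P$. These functions have independent differentials along each torus orbit. Since $\mu$ maps orbits smoothly onto orbits, their pullbacks have the same property.

Hence $X'$ is smooth and nondegenerate, $X'\cap\mathbf T=X^\circ$, and $N_{X'}=\mu^*N_X$ compatibly with the maps from $\mathfrak t$.

Now $M(X)_{(D,q)}=H^0(\det N_X\otimes\operatorname{Sym}^qN_X)$. This space is unchanged because $X$ is normal and $X'\to X$ is proper and birational. The subspace $M(X)_{(0,q)}$ consists of the sections vanishing at every point outside $X^\circ$, so it is unchanged too. Finally, $H^e_{res}$ depends only on $X^\circ$. ∎

**Theorem 5.4.** *Let $X$ be any nondegenerate subvariety of dimension $e$ of a complete simplicial toric variety. For every $q\ge0$ there are canonical isomorphisms*
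$$R_0(X)_{(D,q)}\cong\operatorname{Gr}^{e-q}H^e(X^\circ),\qquad R_1(X)_{(0,q)}\cong H^{e-q,q}_{res}(X).$$

*Proof.* By Lemma 5.3 we may assume that $\mathbf P$ is smooth and projective.

Apply (3) to $\vartheta$ and tensor with $\omega_X(D)$. The last term becomes $\Omega_X^{e-a}(\log D)[a]$, which is connective by (H) because $X^\circ$ is affine. The bundle $\mathfrak t\otimes\mathcal O_X$ is trivial. So Lemma 2.3 shows, by induction on $a$, that every $\omega_X(D)\otimes\operatorname{Sym}^a(\vartheta)$ is connective. The exact sequence of that lemma then gives
$$R_0(X)_{(D,q)}\cong H^q(X,\Omega_X^{e-q}(\log D))=\operatorname{Gr}^{e-q}H^e(X^\circ).$$

Tensoring (3) with $\omega_X$ instead gives a map
$$r:M(X)_{(0,q)}\to H^q\bigl(X,\Omega_X^{e-q}(\log D)(-D)\bigr)=\operatorname{Gr}^{e-q}H^e_c(X^\circ).$$
By naturality, $R_1(X)_{(0,q)}$ is the image of the composite of $r$ with the map induced by $j:H^e_c(X^\circ)\to H^e(X^\circ)$.

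We first show that $\operatorname{im}j=H^e_{res}(X)$. Let $K$ be the image of $H^e_c(X^\circ)$ in $H^e(X)$. By duality, the kernel of $H^e(X)\to H^e(X^\circ)$ is $K^\perp$. An ample class on $\mathbf P$ restricts to zero on $X^\circ$, so $K$ is a Hodge substructure of the primitive cohomology. The Hodge–Riemann relations give $H^e(X)=K\oplus K^\perp$, as required.

It remains to show that the image of $r$ maps onto $\operatorname{Gr}^{e-q}(\operatorname{im}j)$. We use the following result [Sa, 3.11 and 3.27]. Let $\mathbb V$ be an admissible variation of mixed Hodge structure on $X^\circ$, with unipotent local monodromy and canonical extension $\overline{\mathbb V}$. Then the groups $H^k_c(X^\circ,\mathbb V)$ carry mixed Hodge structures compatible with long exact sequences, and functorially
$$\operatorname{Gr}^pH^k_c(X^\circ,\mathbb V)=\mathbb H^k\Bigl(X,\operatorname{Gr}^p\bigl(\Omega^\bullet_X(\log D)(-D)\otimes\overline{\mathbb V}\bigr)\Bigr).\tag{9}$$

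Take for $\mathbb V$ the $q$-th symmetric power of the Kummer variation of $\mathbf T$, restricted to $X^\circ$. The Kummer variation is an admissible extension of $\mathbf Q$ by $H_1(\mathbf T,\mathbf Q)\cong\mathbf Q(1)^d$. Its canonical extension is $\mathcal O\epsilon\oplus(\mathfrak t\otimes\mathcal O)$, where $\epsilon$ has Hodge degree $0$, $\mathfrak t$ has Hodge degree $-1$, $\nabla\epsilon=\vartheta$ and $\nabla\mathfrak t=0$.

For $p=e-q$, the complex in (9) has the terms
$$\Omega_X^{e-q+a}(\log D)(-D)\otimes\operatorname{Sym}^a\mathfrak t=\omega_X\otimes\Lambda^{q-a}T_X(-\log D)\otimes\operatorname{Sym}^a\mathfrak t,\qquad0\le a\le q.$$
Its differentials are multiplication by $\pm(q-a)\vartheta$. After rescaling the terms with $a>0$, it is $\omega_X\otimes\operatorname{Sym}^q(\vartheta)[-e]$. Consequently $r$ is obtained by applying $\operatorname{Gr}^{e-q}$ to the morphism
$$H^e_c(X^\circ,\mathbb V)\to H^e_c(X^\circ,\mathbf Q)\tag{10}$$
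induced by the quotient map $\mathbb V\to\mathbf Q$.

The kernel $\mathbb V'$ of $\mathbb V\to\mathbf Q$ is an iterated extension of constant variations $\mathbf Q(a)$ with $a\ge1$. Since $H_c^{e+1}(X^\circ)$ has weights $\le e+1$, the group $H_c^{e+1}(X^\circ,\mathbb V')$ has weights $\le e-1$. The cokernel of (10) embeds in this group, whereas $\operatorname{im}j$ is pure of weight $e$. So the composite of (10) with $j$ maps onto $\operatorname{im}j$. Applying the exact functor $\operatorname{Gr}^{e-q}$ completes the proof. ∎

**Remark 5.5.** For a hypersurface in a torus, the first isomorphism is due to Batyrev [B]. For nondegenerate big and nef hypersurfaces, the second is [M2, Theorem 4.4].

Let $X$ be a nondegenerate complete intersection of ample hypersurfaces with $e>0$. The kernel of $H^e(X)\to H^e(X^\circ)$ is spanned by the Gysin images of the groups $H^{e-2}(X\cap D_i)\cong H^{e-2}(D_i)$, so it equals $i^*H^e(\mathbf P)$. Hence $H^e_{res}(X)=H^e_{var}(X)$, which is the group described in [M1, Theorem 4.6].

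**References**

[B] V. Batyrev, Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori, Duke Math. J. 69 (1993).

[BC] V. Batyrev, D. Cox, On the Hodge structure of projective hypersurfaces in toric varieties, Duke Math. J. 75 (1994).

[BBLSZ] B. Bhatt, M. Blickle, G. Lyubeznik, A. Singh, W. Zhang, Stabilization of the cohomology of thickenings, Amer. J. Math. 141 (2019).

[BG] S. Bloch, D. Gieseker, The positivity of the Chern classes of an ample vector bundle, Invent. Math. 12 (1971).

[C] D. Cox, The homogeneous coordinate ring of a toric variety, J. Algebraic Geom. 4 (1995).

[DFF] C. Di Natale, E. Fatighenti, D. Fiorenza, Hodge theory and deformations of affine cones of subcanonical projective varieties, J. London Math. Soc. 96 (2017).

[Du] Y. Dutta, Vanishing for Hodge ideals on toric varieties, Math. Nachr. 293 (2020).

[FM] E. Fatighenti, G. Mongardi, A note on a Griffiths-type ring for complete intersections in Grassmannians, Math. Z. 299 (2021).

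[Fl] H. Flenner, The infinitesimal Torelli problem for zero sets of sections of vector bundles, Math. Z. 193 (1986).

[Gn] M. Green, The period map for hypersurface sections of high degree of an arbitrary variety, Compositio Math. 55 (1985).

[Gr] P. Griffiths, On the periods of certain rational integrals I, II, Ann. of Math. 90 (1969).

[HP] R. Hartshorne, C. Polini, Simple D-module components of local cohomology modules, J. Algebra 571 (2021).

[HLYY] A. Huang, B. Lian, S.-T. Yau, C. Yu, Jacobian rings for homogenous vector bundles and applications, preprint (2018).

[HY] A. Huchala, A. Yae, Griffiths–Dwork reduction for smooth hypersurfaces in Grassmannians, arXiv:2611.31066.

[Ko] K. Konno, On the variational Torelli problem for complete intersections, Compositio Math. 78 (1991).

[KV] A. Kresch, A. Vistoli, On coverings of Deligne–Mumford stacks and surjectivity of the Brauer map, Bull. London Math. Soc. 36 (2004).

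[MO] K. Matsuki, M. Olsson, Kawamata–Viehweg vanishing as Kodaira vanishing for stacks, Math. Res. Lett. 12 (2005).

[M1] A. Mavlyutov, Cohomology of complete intersections in toric varieties, Pacific J. Math. 191 (1999); alg-geom/9710021.

[M2] A. Mavlyutov, Semiample hypersurfaces in toric varieties, Duke Math. J. 101 (2000).

[Mu] M. Mustaţă, Vanishing theorems on toric varieties, Tohoku Math. J. 54 (2002).

[MP] M. Mustaţă, M. Popa, Hodge ideals, Mem. Amer. Math. Soc. 262 (2019).

[Sa] M. Saito, Mixed Hodge modules, Publ. RIMS 26 (1990).

[So] A. Sommese, Submanifolds of abelian varieties, Math. Ann. 233 (1978).

[St] J. Steenbrink, Mixed Hodge structure on the vanishing cohomology, in Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.

[Te] T. Terasoma, Infinitesimal variation of Hodge structures and the weak global Torelli theorem for complete intersections, Ann. of Math. 132 (1990).
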